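\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{prob*}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\def\ov{\overline}

\title{A criterion for recognition of direct powers of $L_n(2)$ by spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all sufficiently large $n$ and all $k$, we decide whether the $k$-th direct power of $L_n(2)$ is determined among finite groups by its set of element orders. This happens if and only if none of the primes $3$, $7$, $31$ divides all the element orders that are maximal under divisibility. The condition holds for $n\geq 8k+O(1)$ and fails for $n\leq 7k$. As a tool, we prove the asymptotic form of Keller's conjecture on the number of prime divisors of a solvable group.
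\end{abstract}

\section{Introduction}

Throughout, groups are finite and simple groups are named as in the {\em Atlas}. The spectrum $\omega(G)$ is the set of element orders of $G$, and $\mu(G)$ is the set of its maximal members under divisibility. A group $G$ is {\em recognizable} if $\omega(H)=\omega(G)$ implies $H\simeq G$.

The recognition problem is now settled for all nonabelian simple groups \cite{GSV}. In particular, $L_n(2)$ is recognizable for every $n\geq3$ \cite{ZM}. For arbitrary direct powers, the strongest result we know is due to Yang, Gorshkov, Staroletov and Vasil$'$ev \cite{YGSV}: the group $L_n(2)^k$ is recognizable if $n$ is a power of $2$ and $n\geq56k^2$. This answered Problem 20.58(a) of the {\em Kourovka Notebook}. They also showed that recognizability fails for powers of $2$ less than $2k$, and asked about the value and the growth of $n_0(k)$, the least power of $2$ from which on it holds. We consider the question without requiring $n$ to be a power of~$2$.

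\begin{prob*}
For which $n$ and $k$ is the group $L_n(2)^k$ recognizable?
\end{prob*}

There is one evident obstruction, used in \cite[Theorem~2]{YGSV} for other simple groups. Call a prime $p$ {\em universal} for $P$ if it divides every member of $\mu(P)$, or equivalently if $\omega(P\times\mathbb Z_p)=\omega(P)$. In that case all the groups $P\times\mathbb Z_p^m$ have the same spectrum. We prove that for large $n$ there is no other obstruction.

\begin{theorem}\label{t:main}
Let $n$ be a sufficiently large integer, let $k\geq1$ be arbitrary, and let $P=L_n(2)^k$. Then $P$ is recognizable if and only if none of the primes $3$, $7$, $31$ is universal for $P$. This is the case exactly when $k\leq\kappa(n)$, for a threshold $\kappa(n)$ satisfying
$$
\frac n8-O(1)\leq\kappa(n)\leq\frac{17n}{120}+O(1).
$$
\end{theorem}

\begin{rem}
Since $17/120<1/7$, there is an absolute constant $c$ such that $L_n(2)^k$ is recognizable whenever $n\geq8k+c$ and is not recognizable whenever $c\leq n\leq7k$. Hence $7k<n_0(k)\leq16k+O(1)$ for large $k$.
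\end{rem}

\begin{rem}
The criterion identifies $\kappa(n)$ with the answer to an explicit packing problem for integers (see Section~2), but we have no closed formula for it. The lower bound on $n$ is ineffective, because Lemma~\ref{l:CZ} is. So Theorem~\ref{t:main} does not replace the result of \cite{YGSV} for the finitely many $n$ below that bound.
\end{rem}

Let $\rho(k)$ be the largest number of prime divisors of the order of a solvable group in which every element order has at most $k$ prime divisors; thus $\rho(0)=0$. Keller \cite{Kel} proved that $\rho(k)\leq(4+o(1))k$ and conjectured that $\rho(k)=3k$ for $k\geq4$. Jabara and Keller \cite{JK} recently showed that $\rho(k)\geq3k$ for $k\geq4$, and that $\rho(k)$ is at most $4k-1$ plus the number of primes up to $2k$. The constant $4$ is too large for our proof of Theorem~\ref{t:main}, and we replace it with the optimal one.

\begin{theorem}\label{t:rho}
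For $k\geq2$, we have $\rho(k)\leq3k+O(k/\sqrt{\log k})$.
\end{theorem}

Several ideas in the proof of Theorem~\ref{t:main} come from \cite{YGSV}: bounding solvable sections by $\rho$, using pairs of primitive prime divisors whose indices add up to $n$, and using exponents to exclude extensions. The proof of Theorem~\ref{t:rho} builds on the method of \cite{Kel}.

Section~2 treats the arithmetic of the spectrum and bounds $\kappa(n)$. Section~3 collects group-theoretic tools. Theorem~\ref{t:main} is proved in Section~4. Section~5, which is independent of the others, contains the proof of Theorem~\ref{t:rho}.

\section{Preliminaries: arithmetic of spectra}

In Sections 2--4, $n$ is large, $L=L_n(2)$ and $P=L^k$. We write $\pi(G)$ for the set of prime divisors of $|G|$, and $(a,b)$ and $[a,b]$ for the greatest common divisor and the least common multiple.

For an odd prime $r$, let $e(r)$ be the multiplicative order of $2$ modulo $r$. Put $R_i=\{r\mid e(r)=i\}$, and let $r_i$ denote a member of $R_i$. By the Bang--Zsigmondy theorem, $R_i\neq\varnothing$ for $i>6$, and $r_i>i$ by Fermat's theorem. Let $\Phi_i^*(q)$ be the largest divisor of $q^i-1$ composed of primitive prime divisors, and put $\Phi_i^*=\Phi_i^*(2)$. We use two standard estimates, in which $\Phi_i$ is the cyclotomic polynomial and $\varphi$ is Euler's function:
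\begin{gather}
\Phi_i^*(q)\geq\Phi_i(q)/i\geq q^{\varphi(i)}/(4i)\quad\text{for }i>2,\label{e:phi}\\
\sum_{i\in B}\varphi(i)\geq c(\varepsilon)x^2\quad\text{if }B\subseteq\{1,\ldots,x\}\text{ and }|B|\geq\varepsilon x.\label{e:sum}
\end{gather}
Here $c(\varepsilon)>0$ depends only on $\varepsilon>0$. The second estimate follows from $\sum_{i\leq x}i/\varphi(i)=O(x)$ and the Cauchy--Schwarz inequality.

\begin{lem}{\em\cite[Corollary~3]{But}}\label{l:spec}
The set $\omega(L_n(2))$ consists of the divisors of the numbers $2^h[2^{n_1}-1,\ldots,2^{n_s}-1]$, where $h,s\geq0$ and $u+n_1+\cdots+n_s\leq n$. Here $u=0$ if $h=0$, and $u=2^{h-1}+1$ otherwise.
\end{lem}

We call such data a {\em bin} with {\em parts} $n_1,\ldots,n_s$ and, if $h>0$, with a {\em unipotent block} of size $u$. A {\em packing} is a list of $k$ bins, and its {\em value} is the least common multiple of the $k$ corresponding numbers. Thus $\omega(P)$ consists of the divisors of values of packings. An odd prime $r$ divides the value if and only if $e(r)$ divides some part. The $2$-exponent of $L$ is $2^l$, where $2^{l-1}<n\leq2^l$, and the exponent of $L$ is less than $2^{n^2}$.

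\begin{lem}\label{l:pairs}
The following hold.
\begin{enumerate}[{\em(i)}]
\item If $B$ is a set of at most $k$ integers from $(n/2,n]$, then $\prod_{i\in B}\Phi_i^*\in\omega(P)$. No member of $\omega(P)$ is divisible by primes from $k+1$ different sets $R_i$ with $i>n/2$.
\item Let $i_1,\ldots,i_k\in(n/2,2n/3)$ and $j_1,\ldots,j_k\in(n/3,n/2)$ be distinct integers with total sum $\Sigma$, and put $w=\prod_sr_{i_s}r_{j_s}$. If $w$ is an element order of $L_{n_1}(2)\times\cdots\times L_{n_k}(2)$, where all $n_s\leq n$, then $\sum_s n_s\geq\Sigma$. If $2w\in\omega(P)$, then $kn\geq\Sigma+2$.
\end{enumerate}
\end{lem}
\begin{proof}
A number greater than $n/2$ that divides a part is equal to it, and a bin has at most one such part. This gives (i). In (ii), each bin has one of the $i_s$ as a part, and its other parts are less than $n/2$. No $j_s$ divides any $i_{s'}$, so each $j_s$ is itself a part. A unipotent block has size at least~$2$.
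\end{proof}

Since $\omega(L^{k+1})$ is determined by $\omega(L^k)$ and $\omega(L)$, a prime universal for $L^k$ is universal for $L^{k+1}$. The next two lemmas estimate where universal primes first appear.

\begin{lem}\label{l:upper}
If $3$ is not universal for $P$, then $k\leq17n/120+O(1)$.
\end{lem}
\begin{proof}
Take $w\in\mu(P)$ coprime to $3$, and a packing of value $w$ with the least total size. All its parts are odd and greater than $1$, no part divides another, and there is at most one unipotent block. Every bin has size at least $n-1$, since otherwise we could add the part $2$. Ignoring at most two bins, we may assume that every bin has at least two parts and no unipotent block. Let $n'$ be the even number among $n-1$ and $n$. A bin with exactly two parts has size $n'$.

Let $\mathcal M$ be the set of odd integers in $(n'/4,3n'/4]$. If $j\leq n$ is odd, and $j\leq3n'/4$ or $3\mid j$, let $j^*$ be the unique member of $\mathcal M$ of the form $3^aj$ with $a\in\mathbb Z$. Different parts $j$ give different $j^*$. If $j\leq n'/4$, then $3\mid j^*$.

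We assign weights to the members of $\mathcal M$. If $3\mid n'$, every weight is $1/2$, and we put $\beta=1/2$. Otherwise $x$ has weight $2/3$, $1/3$ or $1/2$ according as $x\equiv0$, $n'$ or $-n'\pmod3$, and we put $\beta=1/3$. In both cases the total weight is $n/8+O(1)$, every weight is at least $\beta$, multiples of $3$ have weight $1-\beta$, and the weights of $x$ and $n'-x$ add up to~$1$.

Give each bin the weights of those $j^*$ that are defined for its parts $j$. A bin with no part above $3n'/4$ has at least three parts or has parts $x,n'-x\in\mathcal M$, so it receives at least $1$. In any other bin, all parts but the largest are at most $n'/4$ and contribute $1-\beta$ each. Hence a bin receives less than $1$ only if its parts are $j$ and $n'-j$, where $j<n'/4$ and $j\not\equiv n'\pmod3$. Such a bin lacks exactly $\beta$.

Suppose in addition that $3\nmid j$ and $j\leq3n'/20$. The weight of $(5j)^*$ has not been used, since a part $j_1$ with $j_1^*=(5j)^*$ would be a multiple of $j$. Different such $j$ give different $(5j)^*$, so we may add this weight to the bin.

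It remains to count the bins in which $3\mid j$ or $j>3n'/20$. If $3\mid n'$, then $j$ is coprime to $6$, so there are at most $n/30+O(1)$ of them. Let $3\nmid n'$. Then at most $n/60+O(1)$ of them have $3\nmid j$. If $3\mid j$, then $j^*/3$ is an odd multiple of $3$ in $(n'/12,n'/4]$, which allows at most $n/36+O(1)$ bins. As $(1/60+1/36)/3<1/60$, the total lack is at most $n/60+O(1)$ in both cases. Thus $k\leq n/8+n/60+O(1)$.
\end{proof}

\begin{lem}\label{l:lower}
There is an absolute constant $c_0$ with the following properties.
\begin{enumerate}[{\em(i)}]
\item If $k\leq n/6-c_0$, then $2$ is not universal for $P$.
\item If $d$ is a prime and $k\leq(1-1/d)n/6-c_0$, then no odd prime $p$ with $d\mid e(p)$ is universal for $P$.
\item If $k\leq n/8-c_0$, then no prime is universal for $P$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), apply Lemma~\ref{l:pairs}(ii) with $j_s=n-i_s$.

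(ii) Let $c\in\{0,\ldots,d-1\}$ be the residue of $n$ modulo $d$. Consider the integers $i\in(n/2,2n/3-1)$ not divisible by $d$. Put $j(i)=n-i$ if $c=0$ or the residue of $i$ is less than $c$, and $j(i)=n-1-i$ otherwise. The numbers $j(i)$ are distinct, lie in $(n/3,n/2)$, and are not divisible by $d$. We may assume that $k$ is the number of these pairs. Let $w$ be the value of the packing with bins $\{i,j(i)\}$. It suffices to show that a packing whose value is divisible by $w$ has no part divisible by~$d$.

As in Lemma~\ref{l:pairs}, every bin of such a packing has among its parts exactly one $i$ and exactly one $j(i')$. Divide the pairs into groups according to the integral part of $i/d$. If the group of $i'$ precedes that of $i$, then $i\geq i'+2$, so $i+j(i')>n$. Hence the numbers of each group are matched with one another. The total room left in the bins of one group is at most $d-1$, and (ii) follows.

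(iii) By (i) and (ii), only $d=2$ and $d=3$ need attention. For $d=2$, the same argument works for odd $i\in(n/2,3n/4-1)$. Indeed, each $j(i)$ is odd and exceeds $n/4$, so it divides no $i'$, and $2j(i)>n/2$. This gives $n/8-O(1)$ pairs.

Let $d=3$. There are $n/18-O(1)$ complete groups, each consisting of $3u+1$, $3u+2$ and their partners. We claim that, for $u$ in a suitable class modulo $4$, we can remove from the group an even $i$ and an even $j$ so that neither is congruent to $2n+4$ modulo $12$ and the two remaining numbers have sum in $[n-2,n]$.

If $n\equiv2\pmod6$, take $u$ odd and remove $3u+1$ and $n-3u-1$. Otherwise take $u$ even and remove $3u+2$ and an even partner, choosing $n-3u-1$ when $c=2$. At most one of the two removed numbers is congruent to $2n+4$ modulo $3$, and replacing $u$ by $u+2$ changes it by $6$. This proves the claim.

For every removed number $z$, put $y=z/2\in(n/6,n/3)$. Since $n-y\not\equiv4\pmod6$, there is $y'\in\{n-y-2,n-y-1,n-y\}$ coprime to $6$. Add the pairs $\{y',y\}$, omitting $O(1)$ of them so that always $2n/3<y'<5n/6$ and any two of the $y$ differ by at least $3$. We now have $n/9+n/72-O(1)=n/8-O(1)$ pairs.

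None of our numbers divides another. Indeed, $2y$ has been removed, none of them is a multiple of $3$, those above $2n/3$ are odd, and $5y>5n/6$. Now take a packing whose value is divisible by that of the new pairs. The numbers $j>n/3$ do not fit in a bin with a part $y'$, so they are placed as in (ii) and leave room at most $2$ in their bins. Hence the numbers $y$ are parts of the bins containing the $y'$, one in each. As $y_1+y_2'>n$ for $y_1>y_2$, each $y$ lies with its own $y'$. So no bin has room for a multiple of~$3$.
\end{proof}

\begin{lem}\label{l:exp}
There is an absolute constant $c>0$ such that every simple group $S$ of Lie type, of untwisted rank $m$ over a field of order $q$, has exponent at least $q^{cm^2}$.
\end{lem}
\begin{proof}
For bounded $m$, note that $S$ has a section $L_2(q)$ or $Sz(q)$, and hence an element of order at least $\max\{2,(q-1)/2\}$. For large $m$, it has a section $L_d(q)$ or $U_d(q)$ with $d\geq m-1$. So it has elements of order $q^a-1$ for all even $a\leq m-3$. The numbers $\Phi_a^*(q)$ are pairwise coprime, and \eqref{e:phi} and \eqref{e:sum} apply.
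\end{proof}

The last lemma of this section is a special case of a theorem of Corvaja and Zannier.

\begin{lem}{\em\cite[Corollary~1]{CZ}}\label{l:CZ}
Let $q\geq3$ be an odd integer and $\varepsilon>0$. There is a constant $C$ such that $\log\,(2^i-1,q^j-1)\leq\varepsilon\max\{i,j\}+C$ for all $i,j\geq1$.
\end{lem}

\section{Preliminaries: group theory}

We use the standard facts on coprime action, and on tori, parabolic subgroups and automorphisms of groups of Lie type \cite{GLS}. Lemmas~\ref{l:supp} and~\ref{l:join} are variants of lemmas in \cite[Section~3]{YGSV}.

\begin{lem}\label{l:supp}
Let $N\trianglelefteq G$. Let $X$ be either a set of primes each dividing the order of an abelian composition factor of $N$, or a one-element subset of $\pi(N)$. Then there is $H\leq G$ such that $HN=G$, the group $H\cap N$ is solvable, and $X\subseteq\pi(H\cap N)$.
\end{lem}
\begin{proof}
The second case reduces to the first on passing to the normalizer of a Sylow subgroup of $N$. In the first case, use induction on $|G|$. Let $R$ be the solvable radical of $N$, and suppose that $R<N$. Take a minimal normal subgroup $A/R$ of $G/R$ inside $N/R$, and a Sylow $2$-subgroup $T/R$ of $A/R$. Then $G_1=N_G(T)$ is a proper subgroup and $G_1A=G$. The group $G_1\cap N$ contains $R$ and maps onto $N/A$, so it has all the abelian composition factors of $N$. Apply induction to~$G_1$.
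\end{proof}

\begin{lem}\label{l:HH}
The following hold.
\begin{enumerate}[{\em(i)}]
\item {\em(Hall--Higman--Shult; see \cite[Lemma~3.6]{Vas})} Let $p,s,v$ be distinct primes, where $s$ is odd and not a Fermat prime. Let $x$ of order $s$ act on a $v$-group $T$, and let $V$ be a $T\langle x\rangle$-module in characteristic $p$ on which $[T,x]$ acts nontrivially. Then $C_V(x)\neq0$.
\item {\em\cite[Lemma~1]{Maz}} Let $V$ be a normal $p$-subgroup of $G$, and let $G/V$ be a Frobenius group with kernel $F$ and cyclic complement $C$. If $p\nmid|F|$ and $F\not\leq VC_G(V)/V$, then $p|C|\in\omega(G)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{l:join}
Let $N$ be a solvable normal subgroup of $H$ with $H/N=S_1\times\cdots\times S_u$, where $S_a$ is a simple group of Lie type in characteristic $v_a$. Let $s_1,\ldots,s_u$ be distinct odd non-Fermat primes not dividing $v_1\cdots v_u|N|$, such that $s_a$ divides the order of a proper parabolic subgroup of $S_a$. Then $H$ has an element $x$ of order $s_1\cdots s_u$ with $\pi(N)\setminus\{v_1,\ldots,v_u\}\subseteq\pi(C_N(x))$.
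\end{lem}
\begin{proof}
We use induction on $u$, the case $u=0$ being trivial. Let $H_1$ be the preimage of $S_1$. Take $x_1\in H_1$ of order $s_1$ whose image lies in a proper parabolic subgroup $Q$ with unipotent radical $U$. Let $T$ be an $x_1$-invariant Sylow $v_1$-subgroup of the preimage of $U$. Since $C_Q(U)\leq U$, we have $[T,x_1]\not\leq N$.

Let $p\in\pi(N)\setminus\{v_1\}$, and let $V$ be a chief factor of $H_1$ inside $N$ that is a $p$-group. If $C_{H_1}(V)N=H_1$, then $s_1\nmid|H_1:C_{H_1}(V)|$, so $x_1$ centralizes $V$. Otherwise $C_{H_1}(V)\leq N$, and $C_V(x_1)\neq1$ by Lemma~\ref{l:HH}(i). In both cases $p$ divides $|C_N(x_1)|$ by coprime action.

Also by coprime action, the image of $C_H(x_1)$ contains $S_2\times\cdots\times S_u$. Apply induction to the preimage of this product in $C_H(x_1)$, and multiply the resulting element by~$x_1$.
\end{proof}

\begin{lem}\label{l:L}
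Let $2^l$ be the $2$-exponent of $L$.
\begin{enumerate}[{\em(i)}]
\item $2^{l+1}\in\omega(\Aut L)$.
\item For $2\leq j<n$, the group $L$ has a Frobenius subgroup with kernel of order $2^j$ and cyclic complement of order $2^j-1$.
\item Let $x\in L$ have odd order. Suppose that its list of eigenvalues includes $1$ and $a/2$ further pairs $\{\alpha,\alpha^{-1}\}$, where $a>n/2$. Then $x$ has a nonzero fixed vector in every irreducible $\mathbb F_2L$-module.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We argue as in \cite{YGSV}. Take a unipotent matrix with one Jordan block of odd size $2^{l-1}+1$ and all other blocks of size $1$. It has order $2^l$. By \cite[Theorem~2.3.1]{Wall}, it equals $(h\gamma)^2$ for some $h\in L$, where $\gamma$ is the inverse-transpose automorphism.

(ii) The affine group of the field $\mathbb F_{2^j}$ embeds in $GL_{j+1}(2)$.

(iii) By Steinberg's theorem, every irreducible $\ov{\mathbb F}_2L$-module is the restriction of a $2$-restricted irreducible module for $SL_n(\ov{\mathbb F}_2)$. By Suprunenko's theorem \cite{Sup}, such a module has the same set of weights as the module with the same highest weight in characteristic $0$. In particular, it has all the weights of the $j$-th exterior power of the natural module for some $0\leq j<n$. So it suffices to find $j$ eigenvalues of $x$ with product $1$. For $j\leq a+1$, take inverse pairs and, if $j$ is odd, the eigenvalue $1$. For larger $j$, take the complement of such a list of length $n-j$.
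\end{proof}

\section{Proof of Theorem 1}

If a prime is universal for $P$, then $P$ is not recognizable. Let $\kappa(n)$ be the largest $k$ for which none of $3$, $7$, $31$ is universal. The same then holds for all smaller $k$, and Lemmas~\ref{l:upper} and~\ref{l:lower}(iii) give the stated bounds on $\kappa(n)$.

From now on $k\leq\kappa(n)$, so that $k<n/7-c_0$. Then no prime is universal for $P$. Indeed, $2$ is not, by Lemma~\ref{l:lower}(i). Suppose that an odd prime $p$ is universal, and let $d$ be a prime divisor of $e(p)$. Lemma~\ref{l:lower}(ii) gives $d\leq5$. Every member of $\mu(P)$ is the value of a packing with a part divisible by $d$. So $2^d-1\in\{3,7,31\}$ is universal, a contradiction.

Let $G$ be a group with $\omega(G)=\omega(P)$. We have to show that $G\simeq P$. All estimates below are uniform in $k$ and $G$ as $n\to\infty$.

Let $I$ be the set of integers $i$ with $n/2+\sqrt n<i\leq n$ that are not powers of $2$. Then $|I|=n/2-o(n)$, and for $i\in I$ the primes in $R_i$ exceed $n/2$ and are not Fermat primes. Call $i\in I$ an {\em index} of an integer if some prime in $R_i$ divides it. The indices of a group or an element $X$ are those of its order, and they form a set $I(X)$.

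By Lemma~\ref{l:pairs}(i), every element of a section of $G$ has at most $k$ indices. Let $H$ be a solvable section whose elements have at most $j$ indices, where $0\leq j\leq k$. Choosing one prime for each index and passing to a Hall subgroup, we obtain from Theorem~\ref{t:rho} that
\begin{equation}\label{e:rho}
|I(H)|\leq\rho(j)\leq3j+o(n).
\end{equation}

Let $N$ be a normal subgroup of $G$ that is maximal subject to the following condition: every index of $N$ is an index of an abelian composition factor of $N$. Put
$$\ov G=G/N,\qquad J=I\setminus I(N),\qquad \delta=|J|-k.$$
For every $k$-element subset $B$ of $J$, the group $\ov G$ has an element of order $\prod_{i\in B}\Phi_i^*$.

\begin{lem}\label{l:delta}
We have $\delta\geq n/14-o(n)$. The socle of $\ov G$ is a product $M=S_1\times\cdots\times S_t$ of nonabelian simple groups, each having an index in $J$.
\end{lem}
\begin{proof}
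Take $g\in G$ of order $\prod_{i\in B}r_i$, where $B\subseteq J$ and $|B|=\min\{k,|J|\}$. By Lemma~\ref{l:supp}, the group $N\langle g\rangle$ has a solvable subgroup whose indices include $I(N)\cup B$. Hence $|I(N)|+|B|\leq3k+o(n)$. Since $|I|>3n/7+n/15$, we cannot have $B=J$. So $|I(N)|\leq2k+o(n)$, and $\delta\geq n/2-3k-o(n)\geq n/14-o(n)$.

If a minimal normal subgroup of $\ov G$ were abelian or had no index in $J$, its preimage would contradict the maximality of~$N$.
\end{proof}

\begin{lem}\label{l:classical}
Each $S=S_a$ is a classical group of rank $O(n)$ over a field of order $q=O(1)$. It has a proper parabolic subgroup with at least $\delta-O(1)$ indices in $J$.
\end{lem}
\begin{proof}
Let $B\subseteq J$ with $|B|=k$, and let $g\in\ov G$ have order $\prod_{i\in B}r_i$. Let $\lambda$ be the length of the $\langle g\rangle$-orbit of $S$. The product of the groups in this orbit contains a diagonal copy of $C_S(g^\lambda)$ centralized by $g$. As no element has $k+1$ indices,
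\begin{equation}\label{e:cent}
I(C_S(g^\lambda))\subseteq B.
\end{equation}

Fix $j_0\in J\cap I(S)$. Since $|S|$ has a prime divisor greater than $n/2$, the group $S$ is alternating or of Lie type, and it is not the Tits group. If $S$ is alternating, then its degree is less than $4n+2$, because its $2$-exponent is less than $2n$. So $|I(S)|=o(n)$, and we can choose $B$ disjoint from $I(S)$. Then $g^\lambda$ centralizes $S$, contrary to~\eqref{e:cent}.

Thus $S$ is of Lie type, of untwisted rank $m$ over a field of order $q$. Lemma~\ref{l:exp} gives
\begin{equation}\label{e:size}
m^2\log q=O(n^2).
\end{equation}
Hence $|\Out S|=O(m\log q)=O(n^2)$. Let $J'$ be obtained from $J$ by removing the indices of $q|\Out S|$. Then $|J\setminus J'|=O(1)$.

Let $\widehat S$ be the simply connected version of $S$; the order of its center divides $|\Out S|$. If $S$ is exceptional, let $\mathcal T$ be the set of orders of maximal tori of $\widehat S$, so that $|\mathcal T|=O(1)$. If $S$ is classical, let $\mathcal T$ consist of the cyclotomic factors $\Phi_j(q)$ in the order formula for $\widehat S$, so that $|\mathcal T|=O(m)$. In both cases the order of every maximal torus of $\widehat S$ is a product of members of $\mathcal T$. For each member of $\mathcal T$ that has an index in $J'$, choose one such index. Let $Y$ be the set of chosen indices.

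Suppose that $B$ can be chosen inside $J'\setminus(Y\cup\{j_0\})$. Then $g^\lambda$ acts on $S$ as a semisimple element $x\in S$. If $x=1$, then $j_0\in I(C_S(x))$. If $x\neq1$, a maximal torus of $\widehat S$ containing a preimage of $x$ has an index in $B$. So one of the factors of its order has an index in $J'$, and hence an index in $Y$. The latter is an index of $C_S(x)$. Both cases contradict~\eqref{e:cent}.

Therefore $|\mathcal T|\geq|Y|\geq\delta-O(1)$. By Lemma~\ref{l:delta}, $S$ is classical and $m$ is at least a positive constant times $n$. Now \eqref{e:size} gives $q=O(1)$ and $m=O(n)$. Finally, consider the stabilizer in $\widehat S$ of a singular point of the natural module (of any point in the linear case). All but $O(1)$ members of $\mathcal T$ divide its order, so its image in $S$ is the required parabolic subgroup.
\end{proof}

\begin{lem}\label{l:t}
We have $t\leq k$ and $|I(N)|\leq\rho(k-t)$. The prime divisors of $|\ov G/M|$ are at most $n/7$.
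\end{lem}
\begin{proof}
Fix an integer constant $C$ such that each parabolic subgroup in Lemma~\ref{l:classical} has at least $\delta-C$ indices in $J$. Put $u=\min\{t,\delta-C\}$. We can choose distinct $i_1,\ldots,i_u\in J$ and primes $s_a\in R_{i_a}$ such that $s_a$ divides the order of a proper parabolic subgroup of $S_a$.

By Lemma~\ref{l:supp}, there is $H\leq G$ with image $S_1\times\cdots\times S_u$ such that $N_0=H\cap N$ is solvable and $I(N_0)=I(N)$. The characteristics of the $S_a$ are bounded. So Lemma~\ref{l:join} gives $x\in H$ of order $s_1\cdots s_u$ with $I(C_{N_0}(x))=I(N)$. It follows that $u\leq k$ and that the elements of $C_{N_0}(x)$ have at most $k-u$ indices. By \eqref{e:rho}, we get $|I(N)|\leq\rho(k-u)$ and
$$
\delta=|I|-|I(N)|-k\geq n/2-4k+3u-o(n)\geq3u-n/14-o(n).
$$
If $u=\delta-C$, then $\delta\leq n/28+o(n)$, contrary to Lemma~\ref{l:delta}. Hence $u=t$.

The last assertion holds because $\ov G\leq\Aut M$, $t\leq k$, and $|\Out S_a|=O(1)$ for all~$a$.
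\end{proof}

\begin{lem}\label{l:char}
Each $S_a$ has characteristic $2$.
\end{lem}
\begin{proof}
Let $S=S_a$ and $J^*=\{i\in J\mid\Phi_i^*\in\omega(S)\}$. We claim that $|J^*|\geq\delta$. Otherwise, fix $j_0\in I(S)$ and choose a $k$-element set $B\subseteq J\setminus(J^*\cup\{j_0\})$. An element $g\in\ov G$ of order $\prod_{i\in B}\Phi_i^*$ lies in $M$ by Lemma~\ref{l:t}. Write $g=g_1g_2$ with $g_1\in S$ and $g_2\in C_M(S)$. For $i\in B$, the number $\Phi_i^*$ does not divide $|g_1|$, so $i\in I(g_2)$. Multiplying $g_2$ by an element of $S$ with index $j_0$ produces $k+1$ indices. This contradiction proves the claim.

Suppose that the order $q$ of the field of $S$ is odd. Fix a small $\eta>0$ and put
$$D=\prod_{1\leq b\leq\eta n}(q^{2b}-1).$$
Then $\log D=O(\eta^2n^2)$, with a constant independent of $\eta$.

Let $i\in J^*$. An element of $S$ of order $\Phi_i^*$ lifts to a semisimple matrix of the same order and of degree $O(n)$ over $\mathbb F_{q^2}$. Hence $\Phi_i^*$ divides $[q^{2b_1}-1,\ldots,q^{2b_s}-1]$ for some positive integers with $b_1+\cdots+b_s=O(n)$. Only $O(1/\eta)$ of the $b_j$ exceed $\eta n$. For each of them, $\log\,(2^i-1,q^{2b_j}-1)=o(n)$ by Lemma~\ref{l:CZ}; this is uniform because $q$ is bounded. So \eqref{e:phi} yields
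$$\log\,(\Phi_i^*,D)\geq\varphi(i)\log2-o(n).$$
The numbers $\Phi_i^*$ are pairwise coprime and $|J^*|\geq n/15$. Summing over $J^*$ and using \eqref{e:sum}, we get $\log D\geq cn^2-o(n^2)$ with an absolute constant $c>0$. This is a contradiction if $\eta$ is small enough.
\end{proof}

\begin{lem}\label{l:linear}
We have $t=k$ and $I(N)=\varnothing$. Each $S_a$ is isomorphic to $L_{n_a}(2)$, where $6n/7-o(n)\leq n_a\leq n$.
\end{lem}
\begin{proof}
Let $S=S_a$ be defined over a field of order $2^f$. Let $d$ be its dimension if $S$ is linear or unitary, and its rank otherwise. Put $f'=f$ if $S$ is linear, and $f'=2f$ otherwise. The order of a maximal torus of $S$ divides a product $\prod_s(2^{f'b_s}-1)$ with $\sum_s b_s=d$.

The order of $S$ is divisible by a prime in $R_{f'd}$ or in $R_{f'(d-1)}$, and by a prime in $R_{f'd}$ if $S$ is linear. Since $\pi(S)\subseteq\pi(L)$, we have $f'd\leq n+f'<n+2\sqrt n$, and $f'd\leq n$ in the linear case. Thus $2i>f'd$ for all $i\in I$. So every index of a torus equals one of the numbers $f'b_s$, and a torus has at most one index.

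Consequently, the elements of $M$ have at most $t$ indices, while some element has $k$. By Lemma~\ref{l:t}, $t=k$ and $|I(N)|\leq\rho(0)=0$. Now $\delta=|I|-k\geq5n/14-o(n)$. The group $S$ has at least $\delta-O(1)$ indices, all of them multiples of $f'$ in $(n/2,n]$. As $5/14>1/4$, we get $f'=1$, that is, $S=L_d(2)$. Its indices lie in $(n/2,d]$, whence $d\geq6n/7-o(n)$.
\end{proof}

\begin{lem}\label{l:third}
If $r\in\pi(N)$ is odd, then $e(r)\leq n/3$.
\end{lem}
\begin{proof}
Suppose that $e(r)>n/3$. Then $e(r)$ has at most one multiple in $(2n/3,n]$. Since $6/7-2/3>1/7$, there are distinct $i_1,\ldots,i_k\in I$, not divisible by $e(r)$, with $2n/3<i_a<n_a$. The prime $r_{i_a}$ divides the order of a point stabilizer in $S_a$ and does not divide $|N|$. Lemmas~\ref{l:supp} and~\ref{l:join} give $rr_{i_1}\cdots r_{i_k}\in\omega(G)$.

In a packing whose value is divisible by this number, every bin has a part $i_a$, and all other parts are less than $n/3$. So no part is divisible by $e(r)$, a contradiction.
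\end{proof}

\begin{lem}\label{l:quot}
$\ov G\simeq P$.
\end{lem}
\begin{proof}
Take $w\in\omega(P)$ as in Lemma~\ref{l:pairs}(ii), with $j_s=n-i_s$. By Lemmas~\ref{l:t} and~\ref{l:third}, $w\in\omega(M)$. Hence $\sum_an_a\geq kn$, and $S_a\simeq L$ for all $a$.

Let $K$ be the kernel of the action of $\ov G$ on $\{S_1,\ldots,S_k\}$. If $K\neq M$, then $K$ maps onto $\Aut S_a$ for some $a$, since $|\Out L|=2$. This contradicts Lemma~\ref{l:L}(i). So $K=M$.

Suppose that $\sigma\in\ov G$ has prime order $r$ modulo $M$. Then $r\leq k$, so $r\in\pi(L)$, and we may assume that $\sigma$ permutes $S_1,\ldots,S_r$ cyclically. As $x$ runs over $S_1$, so does the first component of $(x\sigma)^r\in M$. Choose $x$ so that the order of this component is the $r$-exponent $r^b$ of $L$. Then $r^{b+1}$ divides $|x\sigma|$, a contradiction.
\end{proof}

\begin{lem}
$N=1$.
\end{lem}
\begin{proof}
Suppose that $N\neq1$. By Lemma~\ref{l:supp}, $G$ has a section $E$ with an elementary abelian minimal normal $p$-subgroup $V$ such that $p\in\pi(N)$ and $E/V=S_1\times\cdots\times S_k\simeq P$. Then $\omega(E)=\omega(P)$. The Schur multiplier of $P$ is trivial. So if $V$ is central, then $E\simeq P\times\mathbb Z_p$ and $p$ is universal, which is not the case. Thus we may assume that $S_1$ acts nontrivially on $V$. By irreducibility, $C_V(S_1)=1$.

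{\em Case 1: $p$ is odd.} Let $p^b$ be the $p$-exponent of $L$. If $p^b$ divides $2^j-1$ for some $j<n$, then Lemmas~\ref{l:L}(ii) and~\ref{l:HH}(ii) give $p^{b+1}\in\omega(E)$, which is impossible. So $p^b$ divides the value of a packing only if $n$ is one of its parts.

For $j$ divisible by $e(p)$, the $p$-part of $2^j-1$ is the product of the $p$-parts of $2^{e(p)}-1$ and $j/e(p)$. Hence $n/e(p)$ is a power of $p$, and it is greater than $1$ by Lemma~\ref{l:third}. Put $i=n-n/p$. Then $n/2<i<n$ and $p^{b-1}$ divides $2^i-1$.

Choose distinct $i_2,\ldots,i_k\in I\setminus\{i,n\}$. By Lemma~\ref{l:join}, the preimage of $S_2\times\cdots\times S_k$ has an element $y$ of order $r_{i_2}\cdots r_{i_k}$ with $C_V(y)\neq1$. The group $C_E(y)$ includes an extension of $C_V(y)$ by $S_1$, in which $S_1$ acts nontrivially. By Lemmas~\ref{l:L}(ii) and~\ref{l:HH}(ii), this extension has an element of order $p(2^i-1)$. Therefore $p^br_ir_{i_2}\cdots r_{i_k}\in\omega(P)$. This requires the $k+1$ parts $n,i,i_2,\ldots,i_k$, all greater than $n/2$, a contradiction.

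{\em Case 2: $p=2$ and a second factor, say $S_2$, acts nontrivially.} An irreducible submodule of $V\otimes\ov{\mathbb F}_2$ has the form $W=W_1\otimes\cdots\otimes W_k$, where $W_a$ is an $S_a$-module and $W_1$, $W_2$ are faithful. For $a=1,2$, take $u_a\in S_a$ of order $2^l$, and let $X_a$ be the operator $u_a-1$ on $W$. Then $X_a^{2^{l-1}}\neq0$. The nonzero monomials $X_1^sX_2^{s'}$ are linearly independent, so
$$
(X_1+X_2)^{2^l-1}=\sum_{s=0}^{2^l-1}X_1^sX_2^{2^l-1-s}\neq0.
$$
For $g=u_1u_2^{-1}$, we have $g-1=u_2^{-1}(X_1+X_2)$ on $W$. Hence
$$1+g+\cdots+g^{2^l-1}=(g-1)^{2^l-1}$$
is nonzero on $V$. So some preimage of $g$ in $E$ has order $2^{l+1}$, a contradiction.

{\em Case 3: $p=2$ and $S_2,\ldots,S_k$ act trivially.} Choose an even $i_1\in(n/2,2n/3-1)$ and put $j_1=n-1-i_1$. Let $g_1\in S_1$ be block diagonal, with blocks of sizes $i_1$, $j_1$, $1$ and of orders $r_{i_1}$, $r_{j_1}$, $1$. Since $r_{i_1}$ divides $2^{i_1/2}+1$, the eigenvalues of the first block form inverse pairs. By Lemma~\ref{l:L}(iii), $C_V(g_1)\neq1$.

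Choose distinct $i_2,\ldots,i_k\in(n/2,2n/3)$ different from $i_1$ and $i_1+1$. For $a\geq2$, put $j_a=n-i_a$ and take $g_a\in S_a$ of order $r_{i_a}r_{j_a}$. The element $g_1\cdots g_k$ has odd order $w$ and fixes a nontrivial element of $V$. So $2w\in\omega(P)$. This contradicts Lemma~\ref{l:pairs}(ii), because here $\Sigma=kn-1$.
\end{proof}

Thus $G\simeq P$, and Theorem~\ref{t:main} is proved.

\section{Proof of Theorem 2}

We work with the reduced groups of Keller \cite{Kel}; see also \cite[Sections~2 and~5]{JK}. His argument collects the primes of every second layer of such a group in one element order, and the step for depth at least $4$ in Lemma~\ref{l:deep} is adapted from it. The new ingredient is the treatment of depth $3$. It allows all layers except the first two to be collected at once.

A group $H=V_1V_2\cdots V_m$ is {\em reduced} if the factors are nontrivial Sylow subgroups for distinct primes, each factor normalizes the earlier ones, and $V_i$ is a minimal normal subgroup of $V_i\cdots V_m$. The factors are then elementary abelian. From now on we label them by their primes.

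Every solvable group has a reduced subgroup with the same prime divisors. Indeed, take a minimal normal $p$-subgroup $V$ and, by induction, a reduced subgroup $K$ of a Hall $p'$-subgroup with the same prime divisors as that subgroup. Then place before $K$ a minimal nontrivial $K$-invariant subgroup of~$V$.

Write $s\to p$ if $V_s$ comes later than $V_p$ and does not centralize it. In that case $V_s$ acts faithfully on $V_p$, because $C_{V_s}(V_p)$ is normalized by all the factors later than $V_s$. The {\em depth} of $p$ is the greatest length of a directed path ending at $p$. The initial vertices of the paths of that length are the {\em roots} of $p$. Let $\Gamma_j$ be the set of primes of depth $j$, and put $H_j=\prod_{p\in\Gamma_j}V_p$.

Since $s\to p$ forces $s$ to have smaller depth than $p$, the group $H_j$ is abelian. For $p\in\Gamma_j$, the group $H_0\cdots H_{j-1}$ normalizes $V_p$ and acts on it irreducibly. In particular, $|V_p|=p$ for $p\in\Gamma_0$. We write $W_p=V_p\otimes\ov{\mathbb F}_p$.

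\begin{lem}\label{l:rank}
If $c\in\Gamma_2$, then the rank of $V_c$ is at least the product of the roots of $c$.
\end{lem}
\begin{proof}
Let $\chi$ be a linear character of $H_1$ occurring in $W_c$, and let $a\to b\to c$ be a path. By irreducibility, $C_{V_c}(V_b)=1$ and $C_{V_b}(V_a)=1$. So $\chi$ is nontrivial on $V_b$ and is not fixed by $V_a$. Hence the length of the orbit of $\chi$ under the cyclic group $H_0$ is divisible by every root $a$. All characters in this orbit occur in~$W_c$.
\end{proof}

Fix an integer $D\geq2$. Call a reduced group {\em balanced} if one can choose a path $a(p)\to b(p)\to c(p)\to p$ for every $p\in\Gamma_3$ so that no prime occurs as $a(p)$ more than $D$ times.

\begin{lem}\label{l:balance}
A reduced group with $m$ prime divisors has a balanced reduced subgroup with at least $m-m/D$ prime divisors.
\end{lem}
\begin{proof}
If the group is not balanced, then by Hall's marriage theorem some set $U\subseteq\Gamma_3$ has fewer than $|U|/D$ roots altogether. Delete the factors belonging to these roots. Then, going from the last factor to the first, replace each remaining factor by a minimal nontrivial subgroup invariant under the later ones.

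The result is a reduced subgroup with no new arrows. So no depth increases, and all primes of $U$ now have depth at most $2$. Thus the number of primes of depth at least $3$ drops by more than $D$ times the number of deleted primes. Repeating this, we reach a balanced subgroup after deleting at most $m/D$ primes in total.
\end{proof}

\begin{lem}\label{l:deep}
Put $R=2k+1$ and $z=(D+1)R$. Let $H$ be a balanced reduced group all of whose prime divisors exceed $z$. If every element order of $H$ has at most $k$ prime divisors, then at most $k$ primes have depth at least $2$.
\end{lem}
\begin{proof}
Suppose not. List the primes of depth at least $2$ in order of nondecreasing depth, and keep the first $k+1$. We construct pairwise commuting nontrivial subgroups $A_p\leq V_p$ for these primes, which is a contradiction.

Start with $A_p=V_p$ for the listed $p\in\Gamma_2$, and treat the other listed primes in turn. Suppose that $p$ is next and has depth $j\geq3$. Let $A$ be the product of the current groups $A_s$ with $s$ of depth less than $j$; it is abelian. We shall replace $A$ by a subgroup such that $C_{V_p}(A)$ has rank at least $R$, and then put $A_p=C_{V_p}(A)$. This keeps all the groups commuting, since $H_j$ is abelian. Note that the rank of $C_{V_p}(A)$ equals $\dim C_{W_p}(A)$.

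{\em Depth $j=3$.} Put $b=b(p)$ and $c=c(p)$. The group $[V_c,V_b]$ is nontrivial, so it acts nontrivially on $W_p$. Hence some linear character $\chi$ of $H_2$ occurring in $W_p$ is moved by an element $y\in V_b$. As $y$ has prime order $b>R$, the characters $\chi^{y^i}$ with $0\leq i<R$ are distinct, and they all occur in $W_p$. Intersect $A$ with their kernels. Then $\dim C_{W_p}(A)\geq R$.

These characters agree on $V_s$ unless $b\to s$. So the rank of $A_s$ drops by at most $R$ if $b\to s$, and by at most $1$ otherwise.

{\em Depth $j\geq4$.} Choose $b\to c\to p$ with $b\in\Gamma_{j-2}$ and $c\in\Gamma_{j-1}$. The group $A$ normalizes $V_c$. We check below that $A_b\neq1$. Hence $[V_c,A_b]\neq1$, and some linear character $\chi$ of $V_c$ occurring in $W_p$ is moved by $A_b$. Let $B$ be the stabilizer of $\chi$ in $A$, and let $\theta$ be a linear character of $B$ occurring in the $\chi$-eigenspace.

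The $A$-module $W_p$ includes the module induced from $\theta$, so every extension of $\theta$ to $A$ occurs in it. Choose one extension $\widetilde\theta$, and a character $\psi$ of $A/B$ of order $b$. Replace $A$ by $\ker\widetilde\theta\cap\ker\psi$. The $b$ characters $\widetilde\theta\psi^i$ are trivial on the new group, so $\dim C_{W_p}(A)\geq b>R$. The rank of each $A_s$ drops by at most~$2$.

It remains to check that no $A_s$ ever becomes trivial. There are at most $k$ steps. If $s$ has depth at least $3$, then $A_s$ starts with rank at least $2k+1$ and loses at most $2$ at each later step.

Let $s\in\Gamma_2$. If $s$ has at least two roots, then $V_s$ has rank greater than $z^2$ by Lemma~\ref{l:rank}, while the total loss is at most $kR<z^2$. Suppose that $s$ has only one root $a$. If $p\in\Gamma_3$ and $b(p)\to s$, then $a(p)=a$, so there are at most $D$ such steps. The total loss is therefore at most $DR+2k<z$, while the rank of $V_s$ is at least $a>z$.
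\end{proof}

Now let $G$ be a solvable group in which every element order has at most $k$ prime divisors. Let $m$ be the number of primes in $\pi(G)$ that exceed $z=(D+1)(2k+1)$. Take a Hall subgroup for these primes, then a reduced subgroup, and apply Lemma~\ref{l:balance}. In the resulting group, $|\Gamma_0|\leq k$ and $|\Gamma_1|\leq k$ because $H_0$ and $H_1$ are abelian. By Lemma~\ref{l:deep}, there are at most $k$ other primes. Hence $m-m/D\leq3k$.

By Chebyshev's estimate, there are $O(kD/\log k)$ primes up to $z$. Therefore
$$
\rho(k)\leq3k+\frac{3k}{D-1}+O\Bigl(\frac{kD}{\log k}\Bigr).
$$
Taking $D=\lceil\sqrt{\log k}\,\rceil+1$ proves Theorem~\ref{t:rho}.

\begin{thebibliography}{99}

\bibitem{But} A.~A.~Buturlakin, Spectra of finite linear and unitary groups, {\em Algebra Logic} {\bf47} (2008), 91--99.

\bibitem{CZ} P.~Corvaja, U.~Zannier, A lower bound for the height of a rational function at $S$-unit points, {\em Monatsh. Math.} {\bf144} (2005), 203--224.

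\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, {\em The classification of the finite simple groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{GSV} M.~A.~Grechkoseeva, A.~M.~Staroletov, A.~V.~Vasil$'$ev, The problem of recognition of finite simple groups by element orders is solved, arXiv:2608.01754.

\bibitem{JK} E.~Jabara, T.~M.~Keller, On Huppert's $\rho$--$\sigma$ conjecture for primes in the orders of elements, arXiv:2610.25571.

\bibitem{Kel} T.~M.~Keller, A linear bound for $\rho(n)$, {\em J. Algebra} {\bf178} (1995), 643--652.

\bibitem{Maz} V.~D.~Mazurov, Characterizations of finite groups by sets of orders of their elements, {\em Algebra Logic} {\bf36} (1997), 23--32.

\bibitem{Sup} I.~D.~Suprunenko, Preservation of systems of weights of irreducible representations of an algebraic group and a Lie algebra of type $A_l$ with bounded higher weights in reduction modulo $p$ (Russian), {\em Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk} (1983), no.~2, 18--22.

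\bibitem{Vas} A.~V.~Vasil$'$ev, On finite groups isospectral to simple classical groups, {\em J. Algebra} {\bf423} (2015), 318--374.

\bibitem{Wall} G.~E.~Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, {\em J. Austral. Math. Soc.} {\bf3} (1963), 1--62.

\bibitem{YGSV} N.~Yang, I.~B.~Gorshkov, A.~M.~Staroletov, A.~V.~Vasil$'$ev, On recognition of direct powers of finite simple linear groups by spectrum, {\em Ann. Mat. Pura Appl.} {\bf202} (2023), 2699--2714; arXiv:2210.13759.

\bibitem{ZM} A.~V.~Zavarnitsine, V.~D.~Mazurov, On element orders in coverings of the simple groups $L_n(q)$ and $U_n(q)$, {\em Proc. Steklov Inst. Math.} {\bf257}, Suppl.~1 (2007), S145--S154.

\end{thebibliography}
\end{document}
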